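\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathrm M}
\def\d{\mathrm d}
\def\ind{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The endpoint estimate for multiparameter multipliers]{A short proof of the endpoint estimate for multiparameter multipliers of Marcinkiewicz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bakas and Parissis that vector-valued $\mathcal R_{2,n}$--multiplier operators map $L\log^{3n/2-1}L$ locally into $L^{1,\infty}$. The argument yields a global modular inequality for a larger class of symbols, which contains the $n$-parameter Marcinkiewicz multipliers. The bound $O((p')^{3n/2})$ for the $L^p$ operator norms follows by integration. The proof applies three one-dimensional inequalities to each variable in turn: a weighted inequality of Chang--Wilson--Wolff type, the weak-type bound for the vector-valued Hilbert transform, and an inverse Rubio de Francia inequality below $L^1$. We prove the first and the third directly.
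\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior near $L^1$ of Fourier multipliers on $\R^n$ whose symbols are controlled on products of the Littlewood--Paley intervals $\mathcal L\coloneqq\{\pm(2^k,2^{k+1}]:\,k\in\Z\}$. The model case is that of an \emph{$n$-parameter Marcinkiewicz multiplier}. This is a function $m$ whose derivatives $\partial_Sm\coloneqq(\prod_{j\in S}\partial_j)m$, $S\subset\{1,\dots,n\}$, are continuous inside each such product, and for which
\[
\|m\|_M\coloneqq\max_S\ \sup_{L_j\in\mathcal L}\ \sup_{\xi_{S^c}}\int_{\prod_{j\in S}L_j}|\partial_Sm(\xi)|\,\d\xi_S<\infty .
\]
The term $S=\varnothing$ is read as $\|m\|_\infty$.

For $n=1$, Tao and Wright \cite{TW} identified $L\log^{1/2}L$ as the optimal space in the $L\log^\sigma L$ scale that these operators send locally to $L^{1,\infty}$. Their result covers the $\mathcal R_2$--multipliers of Coifman, Rubio de Francia, and Semmes \cite{CRS}. Bakas and Parissis \cite{BP} recently defined an $n$-parameter class $\mathcal R_{2,n}$, recalled in Section~\ref{sec:classes}, and proved the theorem below. We write $\vec T_{\vec m}\vec f\coloneqq\{T_{m_\tau}f_\tau\}_\tau$, denote the $\ell^2$-norm by $|\cdot|$, and set
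\[
\alpha_n\coloneqq\frac{3(n-1)}2+\frac12=\frac n2+(n-1).
\]

\begin{theorem}[\cite{BP}]\label{thm:local}
Suppose that $\sup_\tau\|m_\tau\|_{\mathcal R_{2,n}}\le1$. For every axis-parallel rectangle $R\subset\R^n$, every $\vec f\in L\log^{\alpha_n}L(R;\ell^2)$ and every $\alpha>0$,
\[
\frac1{|R|}\left|\left\{x\in R:\,|\vec T_{\vec m}\vec f(x)|>\alpha\right\}\right|\lesssim_n\frac1\alpha\,\|\vec f\|_{L\log^{\alpha_n}L(R;\ell^2)}.
\]
\end{theorem}

The exponent $\alpha_n$ is optimal; see \cite{BP}. Our purpose is to give a simpler proof of this theorem. It is easier to prove a stronger, global statement, because a global modular inequality can be iterated by Fubini's theorem alone. For $\sigma\ge0$ let
\[
\Psi_\sigma(t)\coloneqq t^2\quad(0\le t\le1),\qquad\Psi_\sigma(t)\coloneqq t\log^\sigma(et)\quad(t>1).
\]
In Section~\ref{sec:classes} we define a set of symbols $\mathcal B_n$. It contains every $m$ with $\|m\|_{\mathcal R_{2,n}}\le1$ and every $m$ with $\|m\|_M\le2^{-n}$.

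\begin{theorem}\label{thm:global}
Suppose that $m_\tau\in\mathcal B_n$ for all $\tau$. Whenever the right-hand side is finite,
\[
\left|\left\{x\in\R^n:\,|\vec T_{\vec m}\vec f(x)|>\alpha\right\}\right|\lesssim_n\int_{\R^n}\Psi_{\alpha_n}\bigg(\frac{|\vec f|}\alpha\bigg),\qquad\alpha>0.
\]
\end{theorem}

Integrating in $\alpha$ recovers, for this larger class, the second theorem of \cite{BP}, which is proved there by a separate argument.

\begin{theorem}\label{thm:Lp}
If $m_\tau\in\mathcal B_n$ for all $\tau$ and $1<p<\infty$, then the norm of $\vec T_{\vec m}$ on $L^p(\R^n;\ell^2)$ is $O_n(\max(p,p')^{3n/2})$.
\end{theorem}

The proof of Theorem~\ref{thm:global} follows the identity $\alpha_n=\frac n2+(n-1)$. We first write $\vec f$ as a sum of rough frequency projections of square-summable functions. This costs half a logarithm in each variable and does not involve the multiplier. We then replace sums of frequency-disjoint pieces by square functions, at no cost. What remains is a vector-valued Hilbert transform in each variable. Each of these costs one logarithm, except the last, where a weak-type bound is enough.

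The proof in \cite{BP} rests on a vector-valued extension of the main weak-type estimate of Tao and Wright \cite[Proposition~5.1]{TW}. It also uses a Calder\'on--Zygmund decomposition at the Orlicz scale and a passage from Haar to Fourier expansions by averaging over translations. Low and high frequencies are treated separately, and majorants are constructed anew at each step of the induction. None of this is needed here. Apart from basic real and complex analysis, we quote only the two textbook facts in \S\ref{sec:facts}.

\subsection{Background and history}
The idea of representing $f$ through an implicit square function, at the cost of half a logarithm, is due to Tao and Wright \cite{TW}. Bakas, Ciccone, Parissis, and Vitturi \cite{BCPV} derived such representations by duality from the Chang--Wilson--Wolff inequality \cite{CWW}, and obtained global modular estimates for $n=1$; see also \cite{BCDFPV}. Our Proposition~\ref{prp:dec} uses the same duality. Weighted forms of the Chang--Wilson--Wolff inequality are treated in \cite{Wil}. We prove ours by the Bellman function method along the heat flow, as in \cite{PV}; Bellman proofs of related square function bounds are in \cite{BO,DIPTV}. The feature of our version that shortens the argument is that it is stated for rough projections, so that its dual is an exact identity for $f$.

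The inverse square function inequality for arbitrary disjoint intervals is due to Rubio de Francia \cite{RdF} for $1<p\le2$, to Bourgain \cite{Bou} for $p=1$, and to Kislyakov and Parilov \cite{KP} for $p<1$. Osipov \cite{Osi} extended it to rectangles. It appears in Kislyakov's work \cite{Kis} on one-dimensional multipliers from $H^1$ to $L^{1,\infty}$. In \cite{BP} it is used for the $L^p$ bounds, though not for the endpoint, and the induction in our Proposition~\ref{prp:K} is modeled on that argument. Proposition~\ref{prp:inv} is a modular form of the Kislyakov--Parilov theorem. We keep their strategy of demodulating and testing on Hardy space atoms, and use the classical atomic decomposition \cite{Coi,Koo}. A linear frequency cutoff reduces the estimate for an atom to Plancherel's theorem. Finally, the normalization of symbols on each Littlewood--Paley rectangle separately follows Xu \cite{Xu}.

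\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:1d} contains the three one-dimensional inequalities. Section~\ref{sec:classes} defines the multiplier classes and estimates the part of a symbol that lies in one Littlewood--Paley rectangle. Theorems~\ref{thm:global} and~\ref{thm:local} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:Lp} in Section~\ref{sec:Lp}.

\section{Notation and preliminaries}\label{sec:notation}

Vectors are indexed by countable sets, often by sets of tuples, and $|\cdot|$ is the $\ell^2$-norm over all indices. From now on we omit arrows on functions. Implicit constants may depend on $n$ and $\sigma$, but never on the index set.

\subsection{Orlicz spaces}
Let $\Phi_\sigma(t)\coloneqq t\log^\sigma(e+t)$. The norm $\|f\|_{L\log^\sigma L(R;\ell^2)}$ is the infimum of those $s>0$ for which $\int_R\Phi_\sigma(|f|/s)\le|R|$. Functions on $R$ are extended by zero. Note that $\Psi_\sigma\lesssim\Phi_\sigma$. We also use
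\[
\Theta(t)\coloneqq\min(t^2,t^{3/4}).
\]
If $\Gamma$ is $\Theta$ or $\Psi_\sigma$, then $\Gamma$ is continuous and increasing, and
\begin{equation}\label{eq:Gamma}
t\Gamma'(t)\lesssim\Gamma(t)\lesssim t^2,\qquad\Gamma(st)\lesssim s^2\Gamma(t)\quad(s\ge1).
\end{equation}
In particular $\Gamma(s+t)\lesssim\Gamma(s)+\Gamma(t)$ for all $s,t\geq0$.

\subsection{Littlewood--Paley projections}
We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,\d x$, $\widehat{T_mf}=m\widehat f$, and $P_Q\coloneqq T_{\ind_Q}$. Intervals are bounded and rectangles are products of intervals. A superscript indicates the variables in which an operator acts.

For $\nu\in\N_0$, let $\mathcal L_\nu$ be the family obtained by cutting each interval of $\mathcal L$ into $2^\nu$ equal intervals. For $\nu\in\N_0^n$ we put
\[
\mathcal L_\nu\coloneqq\{I_1\times\dots\times I_n:\,I_j\in\mathcal L_{\nu_j}\},\qquad c_\nu\coloneqq2^{-(\nu_1+\dots+\nu_n)/4}.
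\]
The Littlewood--Paley rectangles are those with $\nu=0$.

\subsection{Two classical facts}\label{sec:facts}
We use the following results; see \cite{Duo,Koo}.
\begin{enumerate}
\item[(A)] The Hilbert transform $H$, acting on each component, satisfies
\[
\alpha\,|\{|HF|>\alpha\}|\lesssim\|F\|_{L^1(\R;\ell^2)},\qquad\alpha>0.
\]
\item[(B)] The Hardy--Littlewood maximal operator $\M$ is bounded on $L^p(\R)$ for $p>1$. If $v\ge0$ is bounded and continuous on the closed upper half-plane and subharmonic inside, then $v$ is at most the Poisson integral of $v|_\R$. Consequently $\sup_{|s|\le t}v(x+s+it)\lesssim\M(v|_\R)(x)$ for almost every $x$.
\end{enumerate}

\section{Three estimates in the one-dimensional case}\label{sec:1d}

By Fubini's theorem, each estimate of this section also holds on $\R^n$, with the operators acting in any one of the variables.

\subsection{A weighted square function inequality}

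\begin{proposition}\label{prp:CWW}
For every bounded measurable $w\ge1$ and every scalar $g\in L^2(\R)$,
\[
\int_\R|g|^2\frac w{\log(ew)}\lesssim\sum_{\nu\ge0}2^{-\nu/2}\sum_{I\in\mathcal L_\nu}\int_\R|P_Ig|^2\,w,
\]
with an absolute constant.
\end{proposition}

\begin{proof}
For $v\ge1$ put $\ell\coloneqq4+\log v$ and $\varphi(v)\coloneqq v/\ell$. Then
\[
0<\varphi'(v)=\frac{\ell-1}{\ell^2}\le\frac1\ell,\qquad-\varphi''(v)=\frac{\ell-2}{v\ell^3}\ge\frac1{2v\ell^2},
\]
so that $(\varphi')^2/|\varphi''|\le2v$. Now let $u\coloneqq e^{t\partial_x^2}g$ and $v\coloneqq e^{t\partial_x^2}w\ge1$ be the heat extensions. For $t>0$ the derivatives of $u$ are in $L^2$ and those of $v$ are bounded. Integrating by parts and completing the square, we get
\begin{align*}
-\frac{\d}{\d t}\int_\R|u|^2\varphi(v)
&=\int_\R\Big(2\varphi(v)|u_x|^2+4\varphi'(v)v_x\operatorname{Re}(\bar uu_x)+\varphi''(v)v_x^2|u|^2\Big)\\
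&\le\int_\R\Big(2\varphi(v)+\frac{4\varphi'(v)^2}{|\varphi''(v)|}\Big)|u_x|^2\le9\int_\R|u_x|^2v.
\end{align*}
The integral on the left tends to $\int|g|^2\varphi(w)$ as $t\to0$, and to $0$ as $t\to\infty$. We integrate in $t=r^2$ and use $v(x,r^2)=\int w(x-rs)\,\d\mu(s)$, where $\d\mu\coloneqq(4\pi)^{-1/2}e^{-s^2/4}\,\d s$. This gives
\begin{equation}\label{eq:heat}
\int_\R|g|^2\varphi(w)\le18\int_\R\int_0^\infty\int_\R|T_{\gamma_{r,s}}g(x)|^2w(x)\,\d x\,\frac{\d r}r\,\d\mu(s),
\end{equation}
where $\gamma_{r,s}(\xi)\coloneqq2\pi ir\xi\,e^{-4\pi^2r^2\xi^2+2\pi irs\xi}$, so that $T_{\gamma_{r,s}}g(x)=ru_x(x+rs,r^2)$.

It remains to pass to rough projections. If $I\subset L\in\mathcal L$, put $\rho_I(r)\coloneqq\min(r|L|,(r|L|)^{-1})$. On $L$ we have
\[
|\gamma_{r,s}|+|L|\,|\gamma_{r,s}'|\lesssim(1+|s|)\rho_L(r).
\]
Approximate $\gamma_{r,s}$ by the step function that takes, on each interval of $\mathcal L_\nu$, its value at the center. Telescoping in $\nu$ gives
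\[
\gamma_{r,s}=\sum_{\nu\ge0}\sum_{I\in\mathcal L_\nu}b_I\ind_I,\qquad|b_I|\lesssim2^{-\nu}(1+|s|)\rho_I(r).
\]
Each $L$ contains $2^\nu$ intervals of $\mathcal L_\nu$, so $\sum_\nu\sum_{I\in\mathcal L_\nu}2^{-3\nu/2}\rho_I(r)\lesssim1$. By the Cauchy--Schwarz inequality,
\[
|T_{\gamma_{r,s}}g|^2\lesssim(1+|s|)^2\sum_{\nu\ge0}\sum_{I\in\mathcal L_\nu}2^{-\nu/2}\rho_I(r)|P_Ig|^2\quad\text{a.e.}
\]
Insert this in \eqref{eq:heat}, and use $\int_0^\infty\rho_I(r)\,\d r/r=2$ and $\int(1+|s|)^2\,\d\mu<\infty$.
\end{proof}

\subsection{Modular estimates for rough projections}
The next proposition is Marcinkiewicz interpolation applied to (A).

\begin{proposition}\label{prp:proj}
Let $I_\tau$ be arbitrary intervals and $\mathcal PF\coloneqq\{P_{I_\tau}F_\tau\}_\tau$. For $F\in L^2(\R;\ell^2)$ and $\sigma\ge0$,
\[
\int_\R\Theta(|\mathcal PF|)\lesssim\int_\R\Psi_0(|F|),\qquad\int_\R\Psi_\sigma(|\mathcal PF|)\lesssim\int_\R\Psi_{\sigma+1}(|F|).
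\]
\end{proposition}

\begin{proof}
We have $2P_{(a,b)}=i(E_aHE_{-a}-E_bHE_{-b})$, where $E_a$ is multiplication by $e^{2\pi iax}$. So $\mathcal P$ is of weak type $(1,1)$ by (A), and it is a contraction on $L^2$. Splitting a function $G$ at height $\alpha$ gives $|\{|\mathcal PG|>\alpha\}|\lesssim\int\Psi_0(|G|/\alpha)$.

Let $\Gamma$ be $\Theta$ or $\Psi_\sigma$. We apply the $L^2$ bound to $F\ind_{\{|F|\le1\}}$ and the distributional bound to $G=F\ind_{\{|F|>1\}}$. By \eqref{eq:Gamma},
\[
\int_\R\Gamma(|\mathcal PF|)\lesssim\int_{\{|F|\le1\}}|F|^2+\int_{\{|F|>1\}}\int_0^\infty\Psi_0\Big(\frac{|F(x)|}\alpha\Big)\Gamma(\alpha)\,\frac{\d\alpha}\alpha\,\d x.
\]
With $t=|F(x)|>1$, the inner integral equals
\[
t\int_0^t\frac{\Gamma(\alpha)}{\alpha^2}\,\d\alpha+t^2\int_t^\infty\frac{\Gamma(\alpha)}{\alpha^3}\,\d\alpha.
\]
This is $O(t)$ for $\Gamma=\Theta$, and $O(t\log^{\sigma+1}(et))$ for $\Gamma=\Psi_\sigma$.
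\end{proof}

\subsection{An inverse square function inequality}

\begin{proposition}\label{prp:inv}
For each $\tau$ let $\mathcal I_\tau$ be a countable family of pairwise disjoint intervals. Suppose that $h=\{h_{\tau,I}\}_{\tau,\,I\in\mathcal I_\tau}\in L^2(\R;\ell^2)$ and that $\widehat h_{\tau,I}$ vanishes outside $I$. Then
\[
\int_\R\Theta\bigg(\bigg|\Big\{\sum_{I\in\mathcal I_\tau}h_{\tau,I}\Big\}_\tau\bigg|\bigg)\lesssim\int_\R\Theta(|h|).
\]
\end{proposition}

\begin{proof}
The sums converge in $L^2(\R;\ell^2)$, so by Fatou's lemma we may assume that there are finitely many pairs $(\tau,I)$. Let $a_I<b_I$ be the endpoints of $I$, and split $\widehat h_{\tau,I}$ according to
\[
1=\frac{b_I-\xi}{|I|}+\frac{\xi-a_I}{|I|}.
\]
Complex conjugation of $h$ replaces $I$ by $-I$ and exchanges the two terms, so it suffices to treat the first. Its contribution is $Vu$, where $u_{\tau,I}(x)\coloneqq e^{-2\pi ia_Ix}h_{\tau,I}(x)$ and
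\[
(VA)_\tau(x)\coloneqq\sum_{I\in\mathcal I_\tau}e^{2\pi ia_Ix}\,T_{\psi_I}A_{\tau,I}(x),\qquad\psi_I(\xi)\coloneqq\Big(1-\frac\xi{|I|}\Big)\ind_{[0,|I|]}(\xi).
\]
The intervals are disjoint, so $V$ is a contraction on $L^2$. Since $|u|=|h|$, our task is to prove $\int\Theta(|Vu|)\lesssim\int\Theta(|u|)$.

\emph{Step 1: atoms.} We claim that if $A$ is bounded, is supported in an interval $J$, and has mean zero, then
\begin{equation}\label{eq:atom}
\int_\R|VA|^{3/4}\lesssim\|A\|_\infty^{3/4}|J|.
\end{equation}
The operator $V$ commutes with translations, up to multiplying the components of $A$ by unimodular constants. So we may assume that $J$ is centered at $0$. Let $B\coloneqq\widehat A_{\tau,I}$. Since $B(0)=0=\psi_I(|I|)$, the function $\psi_IB$ is Lipschitz on all of $\R$. Moreover $|B(\xi)|\le|I|^{1/2}\|B'\|_2$ on $[0,|I|]$, and hence
\[
\|(\psi_IB)'\|_2\le\|B'\|_2+|I|^{-1}\|B\|_{L^2(0,|I|)}\le2\|B'\|_2.
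\]
The Fourier transform of $(VA)_\tau$ is a sum of disjointly supported translates of these functions. By Plancherel's theorem $\|xVA\|_2\le2\|xA\|_2$, and therefore $\int(|J|^2+x^2)|VA|^2\lesssim|J|^3\|A\|_\infty^2$. H\"older's inequality now gives \eqref{eq:atom}:
\[
\int_\R|VA|^{3/4}\lesssim\big(|J|^3\|A\|_\infty^2\big)^{3/8}\Big(\int_\R\frac{\d x}{(|J|^2+x^2)^{3/5}}\Big)^{5/8}\lesssim\|A\|_\infty^{3/4}|J|.
\]

\emph{Step 2: the maximal function.} As $\widehat u$ is integrable with compact support in $[0,\infty)$, the function $u$ is entire and is bounded on the closed upper half-plane. Put $u^*(x)\coloneqq\sup_{|s|\le t}|u(x+s+it)|$. Since $|u|^{1/2}$ is subharmonic, (B) gives $u^*\lesssim(\M|u|^{1/2})^2$. We split $|u|$ at height $1$ and use the bounds for $\M$ on $L^4$ and $L^{3/2}$ to get
\begin{equation}\label{eq:max}
\int_\R\Theta(u^*)\lesssim\int_{\{|u|\le1\}}|u|^2+\int_{\{|u|>1\}}|u|^{3/4}=\int_\R\Theta(|u|).
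\end{equation}

\emph{Step 3: decomposition into atoms.} For $k\ge0$ the set $\Omega_k\coloneqq\{u^*>2^k\}$ is open and has finite measure, and it is empty for large $k$. Define $g_k$ to be $u$ outside $\Omega_k$, and to be the average of $u$ over $J$ on each component $J$ of $\Omega_k$.

By Cauchy's theorem, $\int_Ju$ equals the integral of $u$ along the two legs of the right isosceles triangle in the upper half-plane with hypotenuse $J$. The endpoints of $J$ are not in $\Omega_k$, so $|u|\le2^k$ on both legs. Consequently $|g_k|\le2^{k+1}$ and $|g_0|\le2\min(u^*,1)$.

The difference $g_{k+1}-g_k$ vanishes outside $\Omega_k$. Its restriction $A_{k,J}$ to a component $J$ of $\Omega_k$ is $O(2^k)$. It has mean zero, because $g_k$ and $g_{k+1}$ both have the same integral as $u$ over $J$. Since $u=g_0+\sum_{k,J}A_{k,J}$ in $L^2$, the estimate \eqref{eq:atom} yields
\begin{align*}
\int_\R\Theta(|Vu|)&\lesssim\int_\R|Vg_0|^2+\sum_{k,J}\int_\R|VA_{k,J}|^{3/4}\\
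&\lesssim\int_\R\min(u^*,1)^2+\sum_{k\ge0}2^{3k/4}|\Omega_k|\lesssim\int_\R\Theta(u^*).
\end{align*}
Together with \eqref{eq:max}, this finishes the proof.
\end{proof}

\section{Multiparameter $\mathcal R_2$--multipliers}\label{sec:classes}

Let $\hat\xi_j$ be the point $\xi\in\R^n$ with its $j$th coordinate deleted. Both of our classes are built from functions of the form
\begin{equation}\label{eq:form}
m(\xi)=\sum_{I\in\mathcal I}\lambda_I\ind_I(\xi_j)\,m_I(\hat\xi_j),
\end{equation}
where $1\le j\le n$ and $\mathcal I$ is a finite family of pairwise disjoint intervals.

\begin{definition}[\cite{BP}]\label{def:R}
The function \eqref{eq:form} is an \emph{atom in direction $j$} if the following hold. The intervals are dyadic and each lies in a member of $\mathcal L$. For every $L\in\mathcal L$ we have $\sum_{I\subset L\cup(-L)}|\lambda_I|^2\le1$. Each $m_I$ is an atom in $n-1$ variables, or equals $1$ if $n=1$. The norm $\|m\|_{\mathcal R_{2,n}}$ is the maximum over $j$ of the infimum of $\sum_i|a_i|$, taken over all representations $m=\sum_ia_im_i$ by atoms in direction $j$.
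\end{definition}

\begin{definition}\label{def:B}
Let $\mathcal K_0$ be the closed unit disc. For $n\ge1$, let $\mathcal K_n$ be the closed convex hull in $L^2(\R^n)$ of all functions \eqref{eq:form} with $\sum_{I\in\mathcal I}|\lambda_I|^2\le1$ and $m_I\in\mathcal K_{n-1}$. We say that $m\in\mathcal B_n$ if $m\ind_L\in\mathcal K_n$ for every Littlewood--Paley rectangle $L$.
\end{definition}

By induction on $n$, the elements of $\mathcal K_n$ are bounded by $1$, and $\mathcal K_n$ contains the indicator of every rectangle. It is also stable under complex conjugation, under multiplication by scalars of modulus at most $1$, and under multiplication by indicators of rectangles.

\begin{lemma}\label{lem:incl}
If $\|m\|_{\mathcal R_{2,n}}\le1$ or $\|m\|_M\le2^{-n}$, then $m\in\mathcal B_n$.
\end{lemma}

\begin{proof}
Let $L=L_1\times\dots\times L_n$ be a Littlewood--Paley rectangle. Multiplying an atom \eqref{eq:form} by $\ind_L$ removes the intervals not contained in $L_j$, and restricts each $m_I$ to a Littlewood--Paley rectangle. By induction, the product lies in $\mathcal K_n$. The first assertion follows because $\mathcal K_n$ is closed, convex and balanced.

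For the second, let $Q=\prod_j[a_j,b_j]$ lie in the interior of $L$. The fundamental theorem of calculus gives, for $\xi\in Q$,
\[
m(\xi)=\sum_S\int_{\prod_{j\in S}[a_j,b_j]}\partial_Sm(\eta_S,a_{S^c})\prod_{j\in S}\ind_{[\eta_j,b_j]}(\xi_j)\,\d\eta_S.
\]
Thus $m\ind_Q$ is an integral of indicators of rectangles against a complex measure of mass at most $2^n\|m\|_M\le1$. Hence $m\ind_Q\in\mathcal K_n$, and we let $Q$ increase to $L$.
\end{proof}

\begin{remark}
In \cite{BP} the estimates for Marcinkiewicz multipliers are deduced from an inclusion of that class in $\mathcal R_{2,n}$. If Definition~\ref{def:R} is read literally, this inclusion fails, which is our reason for working with $\mathcal B_n$. Indeed, take $\chi\in C_c^\infty(0,1)$ with $\|\chi\|_\infty=1$ and
\[
m(\xi,\eta)\coloneqq\sum_{l=1}^N\chi\big(N(\xi-1)-l+1\big)\,\chi(2^{-l}\eta-1).
\]
Then $\|m\|_M\lesssim1$, while the map $\xi\mapsto m(\xi,\cdot)\in L^\infty$ has $2$-variation at least $\sqrt N$ on $(1,2)$. For an atom in direction $1$ this variation is at most $2$, so $\|m\|_{\mathcal R_{2,2}}\ge\sqrt N/2$. By Lemma~\ref{lem:incl} and Theorems~\ref{thm:global} and~\ref{thm:Lp}, the estimates for Marcinkiewicz multipliers stated in \cite{BP} do hold.
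\end{remark}

The following estimate accounts for the term $n-1$ in $\alpha_n$.

\begin{proposition}\label{prp:K}
Let $n\ge1$ and $m_\tau\in\mathcal K_n$ for all $\tau$. For $F\in L^2(\R^n;\ell^2)$,
\[
\int_{\R^n}\Theta(|\vec T_{\vec m}F|)\lesssim\int_{\R^n}\Psi_{n-1}(|F|).
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that there are finitely many $\tau$. If symbols converge boundedly and almost everywhere, the corresponding operators converge strongly on $L^2$. So by Fatou's lemma we may assume that $m_\tau=\sum_ia_{\tau,i}m_{\tau,i}$ is a finite convex combination of the generators in Definition~\ref{def:B}. As usual, square function estimates pass to convex hulls:
\[
|T_{m_\tau}F_\tau|^2\le\sum_i\big|T_{m_{\tau,i}}(a_{\tau,i}^{1/2}F_\tau)\big|^2,\qquad\sum_i\big|a_{\tau,i}^{1/2}F_\tau\big|^2=|F_\tau|^2.
\]
Taking $(\tau,i)$ as the new index, we may assume that each $m_\tau$ is itself a generator \eqref{eq:form}. We sort the indices into $n$ groups according to the value of $j$. By symmetry it suffices to treat the group with $j=1$.

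Write points as $(x,y)\in\R\times\R^{n-1}$. Then $T_{m_\tau}F_\tau=\sum_{I\in\mathcal I_\tau}h_{\tau,I}$, where
\[
h_{\tau,I}\coloneqq T^y_{m_{\tau,I}}G_{\tau,I},\qquad G_{\tau,I}\coloneqq P_I^x(\lambda_{\tau,I}F_\tau),\qquad|\{\lambda_{\tau,I}F_\tau\}_{\tau,I}|\le|F|.
\]
Proposition~\ref{prp:inv}, in the variable $x$, gives $\int\Theta(|\vec T_{\vec m}F|)\lesssim\int\Theta(|h|)$. If $n=1$, then $|h|\le|G|$ and the first estimate of Proposition~\ref{prp:proj} concludes the proof. If $n>1$, we use the case $n-1$ in the variables $y$, and then the second estimate of Proposition~\ref{prp:proj} in the variable $x$:
\[
\int_{\R^n}\Theta(|h|)\lesssim\int_{\R^n}\Psi_{n-2}(|G|)\lesssim\int_{\R^n}\Psi_{n-1}(|F|).\qedhere
\]
\end{proof}

\section{The endpoint estimate for $n$-parameter multipliers}\label{sec:main}

The term $n/2$ in $\alpha_n$ comes from the dual form of Proposition~\ref{prp:CWW}.

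\begin{proposition}\label{prp:dec}
Let $f=\{f_\tau\}\in L^2(\R^n;\ell^2)$ be bounded. There exists $F=\{F_{\tau,\nu,Q}\}\in L^2(\R^n;\ell^2)$, indexed by $\tau$, $\nu\in\N_0^n$ and $Q\in\mathcal L_\nu$, such that
\[
f_\tau=\sum_\nu c_\nu\sum_{Q\in\mathcal L_\nu}P_QF_{\tau,\nu,Q}\quad\text{in }L^2,\qquad\int_{\R^n}\Psi_{n-1}(|F|)\lesssim\int_{\R^n}\Psi_{\alpha_n}(|f|).
\]
\end{proposition}

\begin{proof}
Define the bounded weights
\[
w\coloneqq\max\big(1,\Psi_{n/2}(|f|)\big),\qquad w_k\coloneqq\frac w{\log^k(ew)}.
\]
For $0\le k<2n$ we have $w_k\ge\kappa$, where $\kappa>0$ depends only on $n$, and $\log(ew_k/\kappa)\lesssim\log(ew)$. Proposition~\ref{prp:CWW}, in the variable $x_j$ and with the weight $w_k/\kappa$, therefore gives
\[
\int_{\R^n}|g|^2w_{k+1}\lesssim\sum_{\nu_j\ge0}2^{-\nu_j/2}\sum_{I\in\mathcal L_{\nu_j}}\int_{\R^n}|P_I^{x_j}g|^2w_k.
\]
Apply this successively for $j=1,\dots,n$, with $k=2n-1-j$, and sum over the components of $g\in L^2(\R^n;\ell^2)$. We obtain
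\begin{equation}\label{eq:tensor}
\int_{\R^n}|g|^2w_{2n-1}\lesssim\int_{\R^n}|\mathcal Ag|^2w_{n-1},\qquad\mathcal Ag\coloneqq\{c_\nu P_Qg_\tau\}_{\tau,\nu,Q}.
\end{equation}
The operator $\mathcal A$ is bounded on $L^2$, because $\sum_\nu c_\nu^2<\infty$.

Put $K\coloneqq\int\Psi_{\alpha_n}(|f|)$. Where $|f|\le1$ we have $w=1$. Where $|f|>1$ we have $w=|f|\log^{n/2}(e|f|)$ and $\log(ew)\simeq\log(e|f|)$. Since $\alpha_n=(2n-1)-\frac n2=(n-1)+\frac n2$, it follows that
\begin{equation}\label{eq:K}
\int_{\R^n}\frac{|f|^2}{w_{2n-1}}\lesssim K,\qquad\int_{\{|f|>1\}}\Psi_{n-1}(w)\lesssim K.
\end{equation}
By \eqref{eq:tensor} and the first of these bounds, $\mathcal Ag\mapsto\langle g,f\rangle$ is a well-defined functional of norm $O(K^{1/2})$ on a subspace of the Hilbert space $L^2(w_{n-1};\ell^2)$. Hence there is $F$ with $\int|F|^2/w_{n-1}\lesssim K$ and $\langle g,f\rangle=\langle\mathcal Ag,F\rangle$ for all $g$. Then $F\in L^2$ and $f=\mathcal A^*F$, which is the required identity.

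Finally, $\Psi_{n-1}(w)/w^2=1/w_{n-1}$, so \eqref{eq:Gamma} gives the pointwise bound
\[
\Psi_{n-1}(|F|)\lesssim\frac{|F|^2}{w_{n-1}}+\Psi_{n-1}(w)\ind_{\{|f|>1\}}.
\]
Indeed, the first term suffices where $w=1$ or $|F|\ge w$, and the second suffices elsewhere. We integrate and use the second bound in \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose first that $f$ is bounded and in $L^2$, and take $F$ from Proposition~\ref{prp:dec}. Then
\[
T_{m_\tau}f_\tau=\sum_\nu c_\nu\sum_{Q\in\mathcal L_\nu}h_{\tau,\nu,Q},\qquad h_{\tau,\nu,Q}\coloneqq T_{m_\tau\ind_Q}F_{\tau,\nu,Q}.
\]
Each $Q$ lies in a Littlewood--Paley rectangle, so $m_\tau\ind_Q\in\mathcal K_n$. We claim that
\begin{align*}
\int\Theta(|\vec T_{\vec m}f|)&\lesssim\int\Theta\bigg(\bigg|\Big\{\sum_{Q\in\mathcal L_\nu}h_{\tau,\nu,Q}\Big\}_{\tau,\nu}\bigg|\bigg)\lesssim\int\Theta(|h|)\\
&\lesssim\int\Psi_{n-1}(|F|)\lesssim\int\Psi_{\alpha_n}(|f|).
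\end{align*}
The first step is the Cauchy--Schwarz inequality in $\nu$. The second consists of $n$ applications of Proposition~\ref{prp:inv}: writing $Q=I_1\times\dots\times I_n$, the $j$th application is in the variable $x_j$, with the intervals $I_j\in\mathcal L_{\nu_j}$, and with $(\tau,\nu,I_1,\dots,I_{j-1})$ in the role of $\tau$. The last two steps are Propositions~\ref{prp:K} and~\ref{prp:dec}. Since $\Theta(1)=1$, Chebyshev's inequality gives the theorem for $\alpha=1$, and homogeneity gives it for all $\alpha$.

For general $f$ with $\int\Psi_{\alpha_n}(|f|)<\infty$, the truncations $f^N\coloneqq f\ind_{\{|f|\le N\}}$ are bounded and in $L^2$. The estimate just proved, applied to their differences, shows that $\vec T_{\vec m}f^N$ converges in measure. As usual, $\vec T_{\vec m}f$ denotes the limit, which agrees with the Fourier definition when $f\in L^2$. The estimate passes to the limit by Fatou's lemma.
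\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:incl}, each $m_\tau$ is in $\mathcal B_n$. Normalize $f$ to have norm $1$ in $L\log^{\alpha_n}L(R;\ell^2)$. The estimate is trivial for $\alpha\le1$. For $\alpha>1$, Theorem~\ref{thm:global} gives
\[
|\{|\vec T_{\vec m}f|>\alpha\}|\lesssim\int_R\Phi_{\alpha_n}\Big(\frac{|f|}\alpha\Big)\le\frac1\alpha\int_R\Phi_{\alpha_n}(|f|)\le\frac{|R|}\alpha.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:Lp}}\label{sec:Lp}

Let $1<p\le3/2$ and $f\in L^2\cap L^p$. Multiply the inequality of Theorem~\ref{thm:global} by $p\alpha^{p-1}$ and integrate in $\alpha$ to get
\[
\|\vec T_{\vec m}f\|_p^p\lesssim\|f\|_p^p\int_0^\infty\frac{\Psi_{\alpha_n}(t)}{t^{p+1}}\,\d t\lesssim(p-1)^{-\alpha_n-1}\|f\|_p^p.
\]
As $\alpha_n+1=3n/2$, this is the desired bound. Interpolation with $L^2$ covers $3/2<p\le2$. Since $\mathcal B_n$ is closed under complex conjugation, the range $p>2$ follows by duality.\qed

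\end{document}
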